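\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hfk}{\mathit{HFK}}
\newcommand{\cfk}{\mathit{CFK}}
\newcommand{\cfl}{\mathit{CFL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sln}{\mathfrak{sl}_{n}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spin}{Spin}

\begin{document}

\title[Invariance of $\hfk_n$]{A Short Proof of Invariance for the $\mathfrak{sl}_{n}$-like Knot Floer Homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

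\begin{abstract}
We give a short proof of Dowlin's theorem that $\hfk_n(L)$ and $\widehat{\hfk}_n(L)$ are graded link invariants. An elementary lemma on matrix factorizations of $xy$ shows that, on any one Heegaard diagram, Dowlin's complex is homotopy equivalent to a specialization of the ordinary link Floer complex. It is therefore unnecessary to know how the curved master complex changes under Heegaard moves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\sln$ homologies of Khovanov and Rozansky \cite{KR} are expected to be closely tied to the knot Floer homology of Ozsv\'ath--Szab\'o \cite{OSknots} and Rasmussen \cite{Ras}. To make this precise, Dowlin \cite{Dow} introduced Floer theories $\hfk_n(L)$ and $\widehat{\hfk}_n(L)$ for null-homologous links $L$ in a closed oriented 3-manifold $Y$. He conjectured that for $Y=S^3$ they are the targets of spectral sequences from unreduced and reduced $\sln$ homology. He later constructed a spectral sequence from Khovanov homology to knot Floer homology \cite{Dow2}, and the theories for general $n$ have been studied by Gu and Manion \cite{GM} and by Wells \cite{Wells}.

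The construction starts from the \emph{master complex} of a Heegaard diagram $\cH$, which has a variable $U_i$ for each basepoint $w_i$ and a variable $V_i$ for each basepoint $z_i$. Its differential does not square to zero, and there are two natural ways to correct this.

\vspace{1mm}

$\bullet$ Identifying the $V_i$ along each component of $L$ gives the ordinary link Floer complex $\cfl(\cH)$.

$\bullet$ Setting $V_i=(U_{a(i)}^n-U_{b(i)}^n)/(U_{a(i)}-U_{b(i)})$, where $w_{a(i)}$ and $w_{b(i)}$ are the neighbors of $z_i$ on $L$, gives Dowlin's complex $\cfk_n(\cH)$.

\vspace{1mm}

\noindent
The second substitution is in general not a specialization of the first, and it changes when basepoints are added. Thus the invariance of $\cfl$ does not apply to it directly. The main theorem of \cite{Dow} is that one obtains an invariant nonetheless. Below, $L$ has components $L_1,\dots,L_l$, and in each diagram $w_j$ and $z_j$ denote arbitrarily chosen basepoints on $L_j$ for $j\le l$.

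\begin{thm}[{\cite[Theorems 1.4 and 2.7]{Dow}}]\label{main}
Let $n\geq 1$, and let $\cH_1$ and $\cH_2$ be Heegaard diagrams for $L$, either both punctured or both unpunctured. Then $\cfk_n(\cH_1)$ and $\cfk_n(\cH_2)$ are homotopy equivalent as complexes of graded $\Q[U_1,\dots,U_l]$-modules. In particular, $\hfk_n(L)$ is a graded invariant of $L$, and $\widehat{\hfk}_n(L)$ is a graded invariant of $L$ with a marked component.
\end{thm}

The only earlier proof we know is the one in \cite{Dow}, which follows the curved complex through a sequence of Heegaard moves. For the moves that fix the basepoints it uses Zemke's invariance theorem for curved complexes \cite{Zem2}. For $(0,3)$-stabilization it uses a signed formula for the curved differential, obtained by repeating the analysis of Alishahi and Eftekhary \cite{AE} with the $V_i$ kept distinct (over $\Z/2$ the formula is in \cite{Zem1}). It then cancels one entry of this formula while tracking the change in the substitution.

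We replace these three steps by a comparison that takes place on a single diagram.

\begin{thm}\label{compare}
For any Heegaard diagram $\cH$ for $L$, punctured or not, there is a homotopy equivalence of complexes of graded $\Q[U_1,\dots,U_l]$-modules
\[ \cfk_n(\cH)\ \simeq\ \cfl(\cH)/(V_j-nU_j^{n-1} : 1\le j\le l). \]
\end{thm}

The proof is pure algebra, and all it uses about the master differential is its square. Theorem \ref{main} then follows from the classical invariance of the uncurved complex $\cfl$, stated as Theorem \ref{classical} below. That result involves neither $n$ nor curvature. The earlier proof relies on it too, since it is what the curved results above become when the $V_i$ are identified. Some input of this kind is unavoidable, as the case $n=1$ of Theorem \ref{main} contains the invariance of $\widehat{\mathit{HF}}(Y)$.

The idea behind Theorem \ref{compare} is that if $\partial^2=xy$, then setting $y=0$ and setting $x=0$ give homotopy equivalent complexes, up to a shift. We use this to exchange the relation that substitutes for $V_i$ for the relation $U_{a(i)}=U_{b(i)}$. Once all the $U_i$ on a component are equal, the difference quotient becomes $nU^{n-1}$.

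\begin{rem}
The fact about $xy$ is not new. It is a piece of Kn\"orrer periodicity \cite{Kn} (see \cite{DM, Ob}), and is related to the exclusion of variables in \cite{KR}. The direct proof given below rests on Eisenbud's observation \cite{Eis} that a matrix factorization becomes acyclic modulo its potential. What is new here is its use to compare two substitutions in the master complex. The closest earlier argument is the cancellation in \cite[Section 2.4]{Dow}, which also eliminates a difference of two $U$ variables, but needs the explicit stabilized differential to do so.
\end{rem}

\section{Defining the Invariants}

This section recalls the definitions of \cite{Dow} and states the two standard facts from Floer theory that we use, namely equation (\ref{square}) and Theorem \ref{classical}.

\subsection{Heegaard Diagrams}
Let $\cH=(\Sigma,\alpha,\beta,\mathbf{w},\mathbf{z})$ be a multipointed Heegaard diagram for the oriented null-homologous link $L\subset Y$, with $\mathbf{w}=\{w_1,\dots,w_k\}$ and $\mathbf{z}=\{z_1,\dots,z_k\}$. Every component of $\Sigma\setminus\alpha$ or of $\Sigma\setminus\beta$ contains one basepoint of each type. We write $w_{a(i)}$ for the basepoint sharing a component of $\Sigma\setminus\alpha$ with $z_i$, and $w_{b(i)}$ for the one sharing a component of $\Sigma\setminus\beta$ with it. Let $L_{c(i)}$ be the component of $L$ through $z_i$. We number the basepoints so that $w_j,z_j\in L_j$ for $j\le l$; the numbering is otherwise arbitrary.

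A \emph{punctured} diagram has one more $\alpha$ curve, one more $\beta$ curve, and a point $p$. The extra components of $\Sigma\setminus\alpha$ and $\Sigma\setminus\beta$ contain $p$ and no basepoints. Replacing $p$ by two adjacent basepoints $w_0,z_0$ gives an unpunctured diagram $\cH^+$ for $L\sqcup O$, where $O$ is a split unknot.

We work with one $\spin^c$ structure $\s$ on $Y$ at a time and omit it from the notation; the full theories are the direct sums over $\s$. As usual, $\cH$ (or $\cH^+$ in the punctured case) is required to be strongly $\s$-admissible.

\subsection{Knot Floer Chain Complexes}
Set
\[ R=\Q[U_1,\dots,U_k],\qquad S=\Q[U_1,\dots,U_l],\qquad x_i=U_{a(i)}-U_{b(i)}. \]
For unpunctured $\cH$, the master complex $\cfk_{U,V}(\cH)$ is the free $R[V_1,\dots,V_k]$-module on the points of $\mathbb{T}_\alpha\cap\mathbb{T}_\beta$ representing $\s$, with
\[ \partial\mathbf{x}=\sum_{\mathbf{y}}\ \sum_{\substack{\phi\in\pi_2(\mathbf{x},\mathbf{y})\\ \mu(\phi)=1}}\#\widehat{\mathcal{M}}(\phi)\prod_i U_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}\,\mathbf{y}. \]
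For punctured $\cH$ one counts only discs with $n_p(\phi)=0$. In other words,
\begin{equation}\label{puncture}
\cfk_{U,V}(\cH)=\cfk_{U,V}(\cH^+)/(U_0,V_0).
\end{equation}

As in \cite{Dow}, the signs come from a system of orientations of the kind constructed in \cite{AE}, for which $\alpha$-degenerations count positively and $\beta$-degenerations negatively. Any remaining choice in this system is fixed, and is carried from one diagram to another in the usual way.

The terms of $\partial^2$ that do not cancel in pairs come from the Maslov index two boundary degenerations, one for each component of $\Sigma\setminus\alpha$ and of $\Sigma\setminus\beta$ (see \cite[Theorem 5.5]{OSlinks} and \cite[Lemma 2.1]{Zem1}, and \cite{AE} for the signs). The two components containing $z_i$ have weights $U_{a(i)}V_i$ and $U_{b(i)}V_i$, and those containing $p$ have weight zero. Hence
\begin{equation}\label{square}
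\partial^2=\sum_{i=1}^k x_iV_i .
\end{equation}
This identity is already needed to define $\cfk_n$.

The Maslov and Alexander gradings $(M,A)$ give $U_i$, $V_i$ and $\partial$ the bidegrees $(-2,-1)$, $(0,1)$ and $(-1,0)$. In general these are relative gradings, and $M$ is defined modulo the divisibility of $c_1(\s)$. Where the standard absolute gradings are defined, as for $Y=S^3$, all statements below hold for them. (For a punctured diagram, the normalization of \cite{Dow} is that of $\cH^+$ with $A$ lowered by $1/2$; see \cite[Section 4]{GM}.)

Each $w$ basepoint on $L_j$ occurs once as a $w_{a(i)}$ and once as a $w_{b(i)}$ with $c(i)=j$, so
\begin{equation}\label{telescope}
\sum_{c(i)=j}x_i=0\qquad\text{for each } j.
\end{equation}
By (\ref{square}) and (\ref{telescope}), the quotient
\[ \cfl(\cH)=\cfk_{U,V}(\cH)/(V_i-V_{c(i)} : 1\le i\le k) \]
is a chain complex over $R[V_1,\dots,V_l]$. It is the usual full link Floer complex, with the Alexander filtrations recorded by powers of the $V_j$.

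\begin{thm}[Invariance of the link Floer complex]\label{classical}
If $\cH_1$ and $\cH_2$ are unpunctured diagrams for $L$, with any numbers of basepoints, then $\cfl(\cH_1)$ and $\cfl(\cH_2)$ are homotopy equivalent as complexes of bigraded $S[V_1,\dots,V_l]$-modules.
\end{thm}

This is due to Ozsv\'ath and Szab\'o \cite{OSlinks}; see \cite[Section 2]{MOS} for diagrams with extra basepoints. The version with signs, in an arbitrary 3-manifold, is \cite[Theorem 1.1 and Section 7]{AE}, applied to the link complement with meridional sutures.

\subsection{The Complexes $\cfk_n$ and $\widehat{\cfk}_n$}
Fix $n\ge1$ and put $\gr_n=-nM+2(n-1)A$. In this grading $U_i$, $V_i$ and $\partial$ have degrees $2$, $2n-2$ and $n$. From now on ``graded'' refers to $\gr_n$, and homotopy equivalences have degree zero.

\begin{defn}
A \emph{substitution} is a tuple $f=(f_1,\dots,f_k)$ of homogeneous elements of $R$ of degree $2n-2$ such that $\sum_i x_if_i=0$. By (\ref{square}), it determines a graded chain complex
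\[ C_f=\cfk_{U,V}(\cH)/(V_i-f_i : 1\le i\le k). \]
\end{defn}

Dowlin's substitution is
\begin{equation}\label{dowlin}
f_i=\sum_{r=0}^{n-1}U_{a(i)}^{r}U_{b(i)}^{n-1-r}.
\end{equation}
Here $x_if_i=U_{a(i)}^n-U_{b(i)}^n$, and these terms sum to zero because $a$ and $b$ are permutations.

\begin{defn}[\cite{Dow}]
Let $\cfk_n(\cH)=C_f$ for the substitution (\ref{dowlin}). For punctured $\cH$, its homology is $\hfk_n(L)$. For unpunctured $\cH$ and a basepoint $w_i$ on a marked component of $L$, let $\widehat{\cfk}_n(\cH)=\cfk_n(\cH)/(U_i)$. Its homology is $\widehat{\hfk}_n(L)$.
\end{defn}

\section{Invariance}

\subsection{Factorizations of $xy$}

\begin{notation}
For a graded complex $N$, let $N\langle1\rangle$ be $N$ with its gradings raised by $n-2$ and its differential negated. Let $N\langle r\rangle$ be the result of doing this $r$ times.
\end{notation}

\begin{lem}\label{swap}
Let $B$ be a commutative graded ring, and let $x,y$ be indeterminates of degrees $2$ and $2n-2$. Let $F$ be a free graded $B[x,y]$-module with an endomorphism $\partial$ of degree $n$ such that $\partial^2=xy$. Then
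\[ F/yF\ \simeq\ (F/xF)\langle1\rangle \]
as complexes of graded $B$-modules.
\end{lem}

\begin{proof}
We first show that $F/xyF$ is contractible over $B$. Choose a homogeneous basis $\{e\}$ of $F$, and let $P$ be the $B$-span of the elements $x^iy^je$ with $ij=0$. Then $F=P\oplus xyF$, so there are unique $B$-linear maps $d\colon P\to P$ and $q\colon P\to F$ with
\[ \partial u=du+xy\,q(u)\qquad (u\in P). \]
The pair $(P,d)$ is a copy of the complex $F/xyF$. Applying $\partial$ again gives
\[ xy\,u=d^2u+xy\,\big(q(du)+\partial q(u)\big), \]
and therefore $u=q(du)+\partial q(u)$. If $h$ is the reduction of $q$ modulo $xy$, this says that $hd+dh=1$ on $F/xyF$.

Now consider the short exact sequence of complexes
\[ 0\longrightarrow F/xF\xrightarrow{\ \ y\ \ }F/xyF\longrightarrow F/yF\longrightarrow0. \]
The monomial basis splits it as a sequence of $B$-modules. In this splitting, write
\[ d=\begin{bmatrix}\partial'&\delta\\0&\partial''\end{bmatrix},\qquad h=\begin{bmatrix}h'&*\\ \epsilon&h''\end{bmatrix}, \]
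where $\partial'$ and $\partial''$ are the differentials of $F/xF$ and $F/yF$. The equations $d^2=0$ and $dh+hd=1$ give
\begin{align*}
\partial'\delta+\delta\partial''&=0, & 1-\delta\epsilon&=\partial'h'+h'\partial',\\
\partial''\epsilon+\epsilon\partial'&=0, & 1-\epsilon\delta&=\partial''h''+h''\partial''.
\end{align*}
The map $\delta$ is a component of $\partial$ divided by $y$, so it has degree $2-n$. Thus $\delta\colon F/yF\to(F/xF)\langle1\rangle$ is a homotopy equivalence of degree zero, with homotopy inverse $\epsilon$.
\end{proof}

\begin{ex}
Let $B=\Q$, and let $F$ have basis $e_0,e_1$ with $\partial e_0=xe_1$ and $\partial e_1=ye_0$. The homology of $F/yF$ is spanned by $e_1$, and that of $F/xF$ is spanned by $e_0$. We have $\delta(e_1)=e_0$ and $\gr_n(e_1)=\gr_n(e_0)+n-2$.
\end{ex}

\subsection{Changing the Substitution}
Fix a diagram $\cH$, punctured or not. Regard the $w$ basepoints as the vertices of a graph, with $z_i$ an edge from $w_{a(i)}$ to $w_{b(i)}$. This graph has one cycle for each $L_j$, and deleting the edges $z_1,\dots,z_l$ turns each cycle into a path containing the vertex $w_j$. It follows that
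\[ R=S[x_{l+1},\dots,x_k] \]
is a polynomial ring in the indicated variables. It also follows that, modulo the ideal
\[ I=(x_{l+1},\dots,x_k)\subset R, \]
the variable of every $w$ basepoint on $L_j$ is equal to $U_j$.

\begin{prop}\label{independent}
Let $f$ and $g$ be substitutions with $f_j\equiv g_j \pmod I$ for $1\le j\le l$. Then $C_f\simeq C_g$ as complexes of graded $S$-modules.
\end{prop}

\begin{proof}
Write $C=\cfk_{U,V}(\cH)$ and $y_i=V_i-f_i$. The ground ring of $C$ is the polynomial ring $S[x_{l+1},\dots,x_k,y_1,\dots,y_k]$. Since $\sum_i x_if_i=0$, equation (\ref{square}) becomes
\[ \partial^2=\sum_{i=1}^k x_iy_i. \]
For $l\le m\le k$, define the complex
\[ C^{m}=C/(y_1,\dots,y_l,\ x_{l+1},\dots,x_m,\ y_{m+1},\dots,y_k), \]
so that $C^l=C_f$. For $m>l$, the complexes $C^{m-1}$ and $C^m$ are the quotients by $y_m$ and by $x_m$, respectively, of
\[ F=C/(y_1,\dots,y_l,\ x_{l+1},\dots,x_{m-1},\ y_{m+1},\dots,y_k). \]
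This module is free over $B[x_m,y_m]$, where $B=S[y_{l+1},\dots,y_{m-1},x_{m+1},\dots,x_k]$, and on it $\partial^2=x_my_m$. Lemma \ref{swap} gives $C^{m-1}\simeq C^m\langle1\rangle$ over $B$, and hence over $S$. Composing these equivalences, we find
\[ C_f\ \simeq\ C^k\langle k-l\rangle,\qquad\text{where}\quad C^k=C/(I,\ V_1-f_1,\dots,V_l-f_l). \]
The complex $C^k$ depends only on $f_1,\dots,f_l$ modulo $I$. The same argument for $g$ therefore ends at the same complex, with the same shift.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $f$ be Dowlin's substitution (\ref{dowlin}), and let $g_i=nU_{c(i)}^{n-1}$. By (\ref{telescope}), $g$ is a substitution, and by definition
\[ C_f=\cfk_n(\cH),\qquad C_g=\cfl(\cH)/(V_j-nU_j^{n-1} : 1\le j\le l). \]
For $j\le l$ we have $U_{a(j)}\equiv U_{b(j)}\equiv U_j\pmod I$, so $f_j\equiv nU_j^{n-1}=g_j\pmod I$. Now apply Proposition \ref{independent}.
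\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a bigraded homotopy equivalence $\cfl(\cH_1)\simeq\cfl(\cH_2)$ over $S[V_1,\dots,V_l]$. For unpunctured diagrams this is Theorem \ref{classical}. For punctured diagrams, apply that theorem to the diagrams $\cH_1^+$ and $\cH_2^+$ for $L\sqcup O$, and set $U_0=V_0=0$ as in (\ref{puncture}).

The maps and homotopies in this equivalence are linear over $S[V_1,\dots,V_l]$, so they descend to the quotients by the $\gr_n$-homogeneous elements $V_j-nU_j^{n-1}$. By Theorem \ref{compare}, we obtain
\[ \cfk_n(\cH_1)\simeq\cfk_n(\cH_2) \]
as complexes of graded $S$-modules. The punctured case proves the invariance of $\hfk_n(L)$.

For the reduced theory, take both diagrams to be unpunctured and let $L_j$ be the marked component. In each diagram, number the basepoints so that the one used for the reduction is $w_j$. The equivalence above is $S$-linear, so it descends to the quotients by $U_j$, giving $\widehat{\cfk}_n(\cH_1)\simeq\widehat{\cfk}_n(\cH_2)$. Thus $\widehat{\hfk}_n(L)$ depends neither on the diagram nor on the choice of basepoint on the marked component.
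\end{proof}

\end{document}
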